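\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newcommand{\newreptheorem}[2]{%
\newenvironment{rep#1}[1]{%
 \def\rep@title{#2 \ref{##1}}%
 \begin{rep@theorem}}%
 {\end{rep@theorem}}}
\makeatother
\newtheorem{theorem}{Theorem}[section]
\newreptheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\widehat{\mathbb{C}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
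\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Bell representations, semialgebraic bundles and Ahlfors functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fortier Bourque and Younsi proved that the Bell representations of degree $n$ form a topologically trivial torus bundle over a moduli space of $n$-connected domains. We prove that their trivialization is a real-analytic diffeomorphism, that it is semialgebraic over $\QQ$, and that it extends to proper maps of every degree. In particular, the rational Ahlfors functions of degree $n$ form a real-analytic manifold defined by finitely many polynomial equations and inequalities with integer coefficients. We also give $n$ explicit analytic equations for this manifold, which answers a question of Jeong and Taniguchi. As an application, a generic rational Ahlfors function of degree at least three has no real residue.
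\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $d_1,\dots,d_n$, and write $\bd=(d_1,\dots,d_n)$ and $d=\sum d_j$. Let $\cR(\bd)$ be the space of rational maps
$$
R(z)=\sum_{j=1}^n\sum_{k=1}^{d_j}\frac{a_{jk}}{(z-b_j)^k},\qquad a_{jd_j}\neq 0,
$$
whose poles $b_1,\dots,b_n$ are distinct, labelled and of sum zero, and whose finite critical values all lie in the unit disk $\D$. For such a map, $X_R:=R^{-1}(\D)$ is a domain containing $\infty$ and bounded by $n$ analytic curves. Every proper holomorphic map from a non-degenerate $n$-connected planar domain to $\D$ is conformally equivalent to some $R:X_R\to\D$. When all $d_j$ equal $1$, we write $\cR(n)$ for $\cR(\bd)$ and $a_j$ for $a_{j1}$. This is, up to normalization, the coefficient body for Bell representations of Jeong and Taniguchi \cite{JT1,JT2}.

Let $\cM(n)$ be the space of domains $Y\subset\Sph$ complementary to $n$ labelled disjoint closed disks $\{|z-c_j|\le r_j\}$, with $r_j>0$ and $\sum c_j=0$. The centers and radii make it a connected real-analytic manifold of dimension $3n-2$. By Koebe's theorem \cite[Section 15.7]{CON}, each $R\in\cR(\bd)$ determines a unique $Y\in\cM(n)$ and a unique conformal map
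$$
\Phi_R:Y\to X_R,\qquad \Phi_R(z)=z+O(1)\ \text{ at }\infty,
$$
which respects the labels. We set $P(R):=Y$.

The \emph{Ahlfors function} of a domain $X\ni\infty$ is the holomorphic map $f:X\to\D$ with $f(\infty)=0$ for which $f'(\infty):=\lim zf(z)$ has the largest real part. The maximum is the \emph{analytic capacity} of $\Sph\setminus X$, and we denote it by $\gamma(R)$ when $X=X_R$. Let $\cA(n)$ be the set of $R\in\cR(n)$ that are the Ahlfors function of $X_R$. It meets each fiber $P^{-1}(Y)$ in a single point $A(Y)$.

Fortier Bourque and Younsi \cite{FY} constructed a homeomorphism $\cR(n)\to\cM(n)\times\T^n$, where $\T$ is the unit circle, under which $P$ becomes the projection and $A$ a constant section. They left open whether $P$ is smooth, noting that its smoothness and regularity had been asserted without proof in \cite{JT2}. Our main result settles this in a much stronger form, and for all $\bd$. Recall that a set is \emph{semialgebraic over $\QQ$} if it is a finite Boolean combination of sets $\{p>0\}$, with $p$ a polynomial with integer coefficients. A map is called so if its graph is. The coordinates on $\cR(\bd)$ are the real and imaginary parts of the $a_{jk}$ and $b_j$.

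\begin{reptheorem}{Main}
For every $\bd$ there is a real-analytic diffeomorphism
$$
H:\cR(\bd)\to\cM(n)\times\T^n\times\D^{d-n}
$$
which has first component $P$ and is compatible with relabelling. On $\cR(n)$ it is the homeomorphism of \cite{FY}, and $H(A(Y))=(Y,(1,\dots,1))$. Moreover, the set $\cA(n)$, the map
$$
(A\times\mathrm{id})\circ H:\cR(\bd)\to\cA(n)\times\T^n\times\D^{d-n}
$$
and the function $\gamma:\cR(\bd)\to\RR$ are real-analytic and semialgebraic over $\QQ$.
\end{reptheorem}

Thus, once each conformal class is represented by its rational Ahlfors function, the entire bundle is algebraic. For instance, if $R\in\cR(\bd)$ has algebraic coefficients, then the analytic capacity of $\{|R|\ge1\}$ is an algebraic number.

Jeong and Taniguchi \cite[Problem 1.5]{JT1} asked which poles and residues give Ahlfors functions. It is shown in \cite{FBY} that positivity of the residues is the answer when $n\le2$, and also when all poles and residues are real. For $n\ge3$ it is neither necessary nor sufficient \cite{FBY,FY}. We show that positivity is the answer in every degree after an explicit correction. Choose square roots $s_j$ of the $a_j$. In section 9 we diagonalize the matrix $\operatorname{diag}(b)+tss^{T}$ and, from the block Toeplitz matrix of its eigenvectors, define a positive definite $n\times n$ matrix $Q$.

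\begin{reptheorem}{Criterion}
Let $R\in\cR(n)$ and $w:=Q^{1/2}s$. Then
$$
\sum_{j=1}^n w_j^2=\sum_{j=1}^n a_j\qquad\text{and}\qquad\sum_{j=1}^n|w_j|^2=\gamma(R).
$$
The map $R$ belongs to $\cA(n)$ if and only if $w\in\RR^n$, that is, $Qs=\bar s$. The $n$ functions $\Im w_j$ are real-analytic and have independent differentials along $\cA(n)$. If $n\le2$, then $Q=I$ and $\gamma(R)=\sum|a_j|$.
\end{reptheorem}

The existence of Ahlfors functions with non-positive residues was proved in \cite{FY} by contradiction, starting from a numerical example. Solving the above equations by power series gives a construction, and shows that such functions are the rule.

\begin{reptheorem}{Generic}
For $n\ge3$, the maps in $\cA(n)$ with at least one real residue form a closed semialgebraic subset of dimension less than $\dim\cA(n)=3n-2$.
\end{reptheorem}

The same computation gives a negative answer to the question on conjugate pairs of poles at the end of \cite[Section 3]{FBY}. We do not write down the polynomials provided by Theorem \ref{Main}. The equations of Theorem \ref{Criterion} are explicit, but they involve an infinite matrix, and our examples are not in closed form.

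Several related results should be mentioned. For $n=2$, Wang and Yin \cite{WY} determined the topology of spaces of proper maps of arbitrary degree from annuli to $\D$. Bell \cite{BELL} studied when the kernel functions of a fixed domain are algebraic in $z$, whereas we need algebraic dependence on the domain. Real-analytic dependence on parameters is known for Riemann maps \cite{ROD}, and for the Szeg\H{o} kernel of a circle domain as a function of the radii \cite{SAR}. Our proofs use the welding construction of \cite{JT1}, the description of proper maps due to Bieberbach, Grunsky and Bell--Kaleem (see \cite{BK}), and the link between the Szeg\H{o} kernel and theta characteristics found by Hejhal \cite{HEJ} and Fay \cite{FAY}. The idea of using the Ahlfors function as a coordinate on the boundary comes from \cite{FY}.

Section 2 describes $\cR(\bd)$, and section 3 shows that $P$ is real-analytic. Sections 4 and 5 produce a first trivialization. Section 6 proves that $A$ is real-analytic, and section 7 contains the algebraic part of the argument. Theorem \ref{Main} is proved in section 8, and Theorems \ref{Criterion} and \ref{Generic} in section 9.

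\section{Rational maps}

The critical points of $R$ other than its poles are the roots in $\Sph$ of the polynomial $R'(z)\prod(z-b_j)^{d_j+1}$, regarded as having degree $d+n-2$. They move continuously with $R$ and avoid the poles. Hence $\cR(\bd)$ is an open subset of a real vector space of dimension $2d+2n-2$. It is semialgebraic over $\QQ$ by the Tarski--Seidenberg theorem, for which we refer to \cite{BCR}.

If $R\in\cR(\bd)$, then $R$ is an unbranched covering over $\{\rho<|\zeta|<\infty\}$ for some $\rho<1$. It follows that $\{|R|\ge1\}$ consists of $n$ disjoint closed Jordan regions $\overline{\Omega}_j\ni b_j$ with analytic boundaries, and that $R=t^{-d_j}$ on $\Omega_j$ for a suitable Riemann map $t:\Omega_j\to\D$.

For $Y\in\cM(n)$, let $E_j$ be the circle $|z-c_j|=r_j$. A \emph{map of type $\bd$} on $Y$ is a proper holomorphic map $\varphi:Y\to\D$ with $\varphi(\infty)=0$ which covers $\T$ exactly $d_j$ times on $E_j$. By reflection, it is holomorphic near $\overline Y$. Since $|\varphi|$ is constant on $E_j$ and decreases into $Y$, Hopf's lemma gives
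\begin{equation}\label{Hopf}
(z-c_j)\,\varphi'(z)/\varphi(z)<0\qquad(z\in E_j).
\end{equation}
Each $R\in\cR(\bd)$ gives a map $\varphi_R:=R\circ\Phi_R$ of type $\bd$ on $P(R)$.

Throughout, a dot denotes the derivative along a curve of parameters, with the variable $z$ held fixed. Boundary curves are oriented counterclockwise.

\section{Koebe representations}

We begin with an infinitesimal rigidity property of circle domains.

\begin{lemma}\label{Rigid}
Let $v$ be holomorphic near $\overline Y$, with $v(\infty)=0$. Suppose that for each $j$ there are $p_j\in\C$ and $q_j\in\RR$ such that
$$
\Re\big(\omega^{-1}(v(c_j+r_j\omega)+p_j)+q_j\big)=0\qquad(\omega\in\T).
$$
Then $v=0$, and $p_j=q_j=0$ for all $j$.
\end{lemma}

\begin{proof}
Write $v(c_j+r_j\omega)=\sum_m v_{j,m}\omega^m$. The hypothesis gives $v_{j,1+m}=-\overline{v_{j,1-m}}$ for $m\ge2$. By Green's formula,
$$
\frac1\pi\iint_Y|v'|^2=-\sum_{j}\sum_m m|v_{j,m}|^2=-\sum_j\Big(|v_{j,1}|^2+2\sum_{m\ge2}|v_{j,m}|^2\Big)\le0.
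$$
So $v=0$, and the rest follows.
\end{proof}

\begin{theorem}\label{Koebe}
The map $P$ is real-analytic. For $R$ near any given $R_0$, the function $\Phi_R(z)-z$ extends holomorphically to a fixed neighborhood of $\overline{P(R_0)}$, and it is real-analytic in $(R,z)$.
\end{theorem}

\begin{proof}
For now we drop the condition $\sum c_j=0$ and normalize by $\Phi(z)=z+O(1/z)$ instead. Let $\Phi_0:Y_0\to X_{R_0}$ be so normalized, and let $\varphi_0=R_0\circ\Phi_0$. Choose $\tau>1$ so close to $1$ that the following hold for the centers and radii of $Y_0$. The disks $|z-c_j|\le\tau r_j$ are disjoint. The map $\Phi_0$ is univalent near the closure of
$$
Y^\tau:=\{z:|z-c_j|>r_j/\tau\text{ for all }j\}.
$$
The functions $\varphi_0$ and $\varphi_0'$ have no zeros or poles on the annuli $r_j/\tau\le|z-c_j|\le\tau r_j$.

Let $\cB$ be the Banach algebra of bounded holomorphic functions on the annulus $1/\tau<|\omega|<\tau$. It has the involution $x^*(\omega)=\overline{x(1/\bar\omega)}$. In this proof $\Re x$ means $(x+x^*)/2$, and $\cB_\RR$ is the set of $x$ with $x=x^*$. Let $\cB_-$ be the space of bounded holomorphic functions on $|\omega|>1/\tau$ that vanish at $\infty$. For $h\in\cB_-^n$ and $(c,r)$ near the given values, put
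$$
\Phi(z):=z+\sum_k h_k\Big(\frac{z-c_k}{r_k}\Big),\qquad \xi_j(\omega):=\Phi(c_j+r_j\omega).
$$
By Laurent decomposition, $\Phi_0$ has this form. In $\xi_j$, the term $k=j$ is just $h_j(\omega)$, and every other $h_k$ is evaluated on a compact subset of $\{|\omega|>1\}$. By Cauchy's formula, $\xi_j\in\cB$ depends real-analytically on $(h,c,r)$. Therefore
$$
\mathcal E(R,h,c,r):=\big((R\circ\xi_j)(R\circ\xi_j)^*-1\big)_{j}\in\cB_\RR^n
$$
is real-analytic near the base point, where it vanishes.

We claim that its differential in $(h,c,r)$ at the base point is an isomorphism. Put $v=\dot\Phi/\Phi_0'$. The substitution $(\dot h,\dot c,\dot r)\mapsto(v,\dot c,\dot r)$ is an isomorphism, where $v$ ranges over the bounded holomorphic functions on $Y^\tau$ that vanish at $\infty$. We have $\dot\xi_j=\Phi_0'\cdot(v+\dot c_j+\dot r_j\omega)$. By \eqref{Hopf}, $\omega\varphi_0'/\varphi_0$ is an invertible element of $\cB_\RR$ on each annulus. Hence
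$$
\dot{\mathcal E}_j=2\,\frac{\omega\varphi_0'}{\varphi_0}\,\Lambda_j,\qquad\Lambda_j:=\Re\big(\omega^{-1}(v(c_j+r_j\omega)+\dot c_j)+\dot r_j\big).
$$
Decompose $v=\sum v_k((z-c_k)/r_k)$ with $v_k\in\cB_-$. If we keep only $v_j$ in $\Lambda_j$, we obtain an isomorphism onto $\cB_\RR^n$: the terms $v_j$, $\dot c_j$ and $\dot r_j$ supply the Laurent coefficients of index $\le-2$, $-1$ and $0$ respectively. The omitted terms form a compact operator, by Montel's theorem. So $\Lambda$ is Fredholm of index zero. It is injective by Lemma \ref{Rigid}, and the claim follows.

The analytic implicit function theorem now gives a solution $(h,c,r)$ of $\mathcal E=0$ depending real-analytically on $R$. For $R$ near $R_0$, the corresponding $\Phi$ is uniformly close to $\Phi_0$, hence univalent on a fixed neighborhood of $\overline{Y_0}$. It sends the circle $|z-c_j|=r_j$ to a Jordan curve in $\{|R|=1\}$, which by continuity is $\partial\Omega_j$. So $\Phi$ maps the circle domain with data $(c,r)$ onto $X_R$. Translating this domain by $-\frac1n\sum c_j$ gives $P(R)$ and $\Phi_R$.
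\end{proof}

\section{Bell representations}

For $\bd=(1,\dots,1)$, existence in the next lemma is due to Jeong and Taniguchi \cite{JT1} and uniqueness to Fortier Bourque and Younsi \cite{FBY}. Their arguments adapt to any $\bd$.

\begin{lemma}\label{Bell}
For every $Y\in\cM(n)$ and every map $\varphi$ of type $\bd$ on $Y$, there is a unique $R\in\cR(\bd)$ with $P(R)=Y$ and $\varphi_R=\varphi$.
\end{lemma}

\begin{proof}
By \eqref{Hopf}, a branch $t$ of $\varphi^{-1/d_j}$ maps a neighborhood of $E_j$ conformally onto a neighborhood of $\T$, with $|t|>1$ in $Y$. Use it to attach the disk $|t|\le1$ to $E_j$, and extend $\varphi$ over this disk by $t^{-d_j}$. We obtain a meromorphic function on a compact Riemann surface of genus zero. Choose the uniformizing coordinate of this surface so that it is $z+O(1)$ at $\infty\in Y$ and the poles have sum zero. In this coordinate the function is the required $R$.

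If $R_1$ and $R_2$ are two solutions, then $g=\Phi_{R_2}\circ\Phi_{R_1}^{-1}$ satisfies $R_2\circ g=R_1$. In the coordinates $t$ of section 2, the restriction of $g$ to $\partial\Omega_j$ is multiplication by a $d_j$-th root of unity. So $g$ extends to a M\"obius transformation sending poles to poles. It is $z+O(1)$ at infinity, and both sets of poles have sum zero, so it is the identity.
\end{proof}

We also need the infinitesimal form of uniqueness.

\begin{lemma}\label{InfBell}
If $\dot\varphi_R=0$ along a tangent vector to $\cR(\bd)$, then this vector is zero.
\end{lemma}

\begin{proof}
Differentiating $\varphi_R=R\circ\Phi_R$ shows that the rational function $v=-\dot R/R'$ equals $\dot\Phi_R\circ\Phi_R^{-1}$ on $X_R$. So $v$ has no pole in $X_R$, the point $\infty$ included. Outside $X_R$ the derivative $R'$ does not vanish, and comparing the terms of order $d_j+1$ at $b_j$ gives $v(b_j)=\dot b_j$. Hence $v$ has no poles and is constant. Since $\sum\dot b_j=0$, we get $v=0$. Thus $\dot b=0$ and $\dot R=0$, and then $\dot a_{jk}=0$.
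\end{proof}

\section{Proper maps to the disk}

Let $\cP(m)$ be the space of probability measures on $\T$ with exactly $m$ atoms. The positions and masses of the atoms make it a real-analytic manifold of dimension $2m-1$, and $\cP(1)=\T$. To a map $\varphi$ of type $\bd$ on $Y$ we attach numbers $x_j>0$ and measures $\nu_j\in\cP(d_j)$ by
\begin{equation}\label{Measures}
x_j\nu_j=\sum_{\omega\in\T,\ \varphi(c_j+r_j\omega)=1}\frac{\delta_\omega}{|\varphi'(c_j+r_j\omega)|}.
\end{equation}
Let $J(R):=(P(R),\nu_1,\dots,\nu_n)$, where the $\nu_j$ are the measures of $\varphi_R$.

\begin{theorem}\label{First}
The map $J:\cR(\bd)\to\cM(n)\times\prod_j\cP(d_j)$ is a real-analytic diffeomorphism.
\end{theorem}

\begin{proof}
The atoms in \eqref{Measures} are simple solutions of an analytic equation, so $J$ is real-analytic by Theorem \ref{Koebe}. Both sides have dimension $2d+2n-2$. It therefore suffices to show that $J$ is a bijection and an immersion.

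Fix $Y$ and $\nu_1,\dots,\nu_n$. For $\alpha=c_j+r_j\omega\in E_j$, the function $\Re\frac{2\omega}{z-\alpha}$ is constant on $E_j\setminus\{\alpha\}$. By adding the solution of a Dirichlet problem with analytic data, we obtain a positive harmonic function $p_\alpha$ on $Y$ that vanishes on $\partial Y\setminus\{\alpha\}$. Let $U_j=\int p_{c_j+r_j\omega}\,d\nu_j(\omega)$, and let $M_{kj}$ be the outward flux of $U_j$ through a slightly enlarged copy of $E_k$. Then $M_{kj}>0$ for $k\ne j$ by Hopf's lemma, and $\sum_kM_{kj}=0$ because $U_j$ is harmonic at $\infty$. The Perron--Frobenius theorem, applied to $M+\lambda I$ for large $\lambda$, shows that $\ker M$ is spanned by one vector with positive entries. Consequently the linear system
\begin{equation}\label{System}
Mx=0,\qquad\sum_jx_jU_j(\infty)=1
\end{equation}
has a unique solution, and this solution is positive. Note that $Mx=0$ holds exactly when $\sum x_jU_j$ is the real part of a holomorphic function on $Y$.

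Suppose that $\varphi$ has type $\bd$ and measures $\nu_j$, and put $G=(1+\varphi)/(1-\varphi)$. The poles of $G$ in $\overline Y$ are the points $\alpha=c_j+r_j\omega$ with $\omega$ an atom of $\nu_j$. By \eqref{Hopf}, the principal part at $\alpha$ is
\begin{equation}\label{Principal}
\frac{2x_j\,\nu_j(\{\omega\})\,\omega}{z-\alpha}.
\end{equation}
Also $\Re G=0$ on the rest of $\partial Y$, and $G(\infty)=1$. Hence $\Re G=\sum x_jU_j$, the vector $x$ solves \eqref{System}, and $\varphi$ is determined by the $\nu_j$.

Conversely, let $x$ solve \eqref{System}, and let $G$ be holomorphic on $Y$ with $\Re G=\sum x_jU_j$ and $G(\infty)=1$. Then $G$ extends meromorphically across $\partial Y$ with principal parts \eqref{Principal}. So $\varphi=(G-1)/(G+1)$ has type $\bd$ and measures $\nu_j$. Together with Lemma \ref{Bell}, this shows that $J$ is bijective.

Finally, take a tangent vector in the kernel of $dJ$. The circles, the atoms and their masses are then stationary to first order. So $\Re\dot G=0$ on $\partial Y$ away from the poles, $\dot G(\infty)=0$, and the principal parts of $\dot G$ are given by \eqref{Principal} with $\dot x_j$ in place of $x_j$. Thus $\Re\dot G=\sum\dot x_jU_j$, and $\dot x$ solves the homogeneous version of \eqref{System}. Therefore $\dot x=0$, $\dot G=0$ and $\dot\varphi_R=0$. The vector vanishes by Lemma \ref{InfBell}.
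\end{proof}

\section{Ahlfors functions}

We use the following classical result of Ahlfors \cite{AHL} and Garabedian \cite{GARA}; see also \cite[Chapter I]{GAR}.

\begin{theorem}\label{AG}
Let $X\ni\infty$ be bounded by $n$ disjoint analytic Jordan curves. Its Ahlfors function $f$ is holomorphic near $\overline X$, is proper of degree $n$, and maps each boundary curve diffeomorphically onto $\T$. There is a function $L$, holomorphic and without zeros near $\overline X$, such that $L(\infty)=1$ and $\frac1i fL^2\,dz$ is positive along $\partial X$.
\end{theorem}

Write $\gamma=f'(\infty)$. For $h$ holomorphic near $\overline X$ with $h(\infty)=1$, the residue theorem gives
\begin{equation}\label{Dual}
\gamma=\frac1{2\pi i}\int_{\partial X}fh^2\,dz\le\frac1{2\pi}\int_{\partial X}|h|^2\,|dz|,\qquad\text{with equality for }h=L.
\end{equation}
If $\varphi:X\to\D$ is proper and $\varphi(\infty)=0$, then in the same way $\varphi'(\infty)=\frac1{2\pi}\int\varphi\bar f|L|^2|dz|$. Hence
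\begin{equation}\label{Defect}
\gamma-\Re\varphi'(\infty)=\frac1{4\pi}\int_{\partial X}|\varphi-f|^2|L|^2\,|dz|.
\end{equation}

The Ahlfors function $f_Y$ of $Y\in\cM(n)$ has type $(1,\dots,1)$. Since $\Phi_R$ preserves derivatives at infinity, $R\in\cA(n)$ if and only if $\varphi_R=f_{P(R)}$. So $A(Y)$ is the map that Lemma \ref{Bell} associates to $f_Y$.

\begin{theorem}\label{Section}
The map $A$ is real-analytic. The restriction of $\ell:=\Re\sum a_j$ to the fiber $P^{-1}(Y)\subset\cR(n)$ has a non-degenerate maximum at $A(Y)$.
\end{theorem}

\begin{proof}
Use $J$ to identify $\cR(n)$ with $\cM(n)\times\T^n$. We have $\ell(R)=\Re\varphi_R'(\infty)$. By \eqref{Defect}, $A(Y)$ is the only maximum of $\ell$ on the compact fiber over $Y$, so $A$ is continuous. Also by \eqref{Defect}, the Hessian of $\ell$ along the fiber at $A(Y)$ is
$$
-\frac1{2\pi}\int_{\partial Y}|\dot\varphi_R|^2|L|^2\,|dz|.
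$$
This is negative definite by Lemma \ref{InfBell}. The implicit function theorem, applied to the gradient of $\ell$ along the fibers, shows that $A$ is real-analytic.
\end{proof}

\section{Fields of definition}

Let $R\in\cR(\bd)$, and let $f$ be the Ahlfors function of $X_R$. Define $\mu_j(R)\in\cP(d_j)$ to be the probability measure proportional to
\begin{equation}\label{Mu}
\sum_{\alpha\in\partial\Omega_j,\ R(\alpha)=1}\left|\frac{f'(\alpha)}{R'(\alpha)}\right|\delta_{f(\alpha)}.
\end{equation}
Let $\Bbbk$ be the algebraic closure in $\C$ of the field generated by the real coordinates of $R$. It is stable under complex conjugation. Our aim is to show that \eqref{Mu} and $A(P(R))$ are defined over $\Bbbk$. The tool is the descent theorem behind the easy half of Belyi's theorem.

\begin{theorem}[{see \cite[Section 6.3]{SER}}]\label{Descent}
Let $\Bbbk\subset\C$ be an algebraically closed field. Let $F:S\to\Sph$ be a non-constant holomorphic map on a compact Riemann surface, with all critical values in $\Bbbk\cup\{\infty\}$. Then $S$ has a model over $\Bbbk$ for which $F$ is defined over $\Bbbk$.
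\end{theorem}

\begin{lemma}\label{Field}
The number $\gamma(R)$, the atoms and masses of the $\mu_j(R)$, and the poles and residues of $A(P(R))$ all belong to $\Bbbk$.
\end{lemma}

\begin{proof}
Let $S$ be the Schottky double of $X=X_R$. It has genus $n-1$ and an anticonformal involution $q\mapsto q^*$. Both $R|_X$ and $f$ extend meromorphically to $S$ by reflection, and we keep the same names. The critical values of $R$ on $S$ are those on $X$ and their reflections in $\T$, so they lie in $\Bbbk\cup\{\infty\}$. Give $S$ the model provided by Theorem \ref{Descent}. Every point at which $R$ takes a value in $\Bbbk\cup\{\infty\}$ is then a $\Bbbk$-point. This applies to $p:=\infty\in X$, to $p^*$, and to the points $\alpha$ in \eqref{Mu}.

We first show that the divisor of $f$ consists of $\Bbbk$-points. It has the form $p+D-p^*-D^*$, where $D$ is effective and supported in $X\setminus\{p\}$. The differential $\eta=\frac1ifL^2dz$ is real along $\partial X$, so it extends to $S$. As $dz$ has a double pole at $p$, we have $\dv\eta=D+D^*-p-p^*$. The divisors of $f\eta$ and $\eta/f$ give the linear equivalences
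\begin{equation}\label{Theta}
2D\sim K+2p^*,\qquad 2D^*\sim K+2p,
\end{equation}
where $K$ is the canonical class.

Let $u$ be meromorphic on $S$ with poles bounded by $D^*$ and $u(p)=0$, and put $\tilde u(q)=\overline{u(q^*)}$. Then $u\tilde u\eta$ is holomorphic on $\overline X$, so $\int_{\partial X}|u|^2\eta=0$ and $u=0$. Thus $D^*$ is the only effective divisor in its class, and by symmetry so is $D$. Each relation in \eqref{Theta} is satisfied by only finitely many divisor classes. Hence it is satisfied by only finitely many effective divisors that are alone in their class. The group $\operatorname{Aut}(\C/\Bbbk)$ permutes these divisors, so the points of $D$ and $D^*$ have finite orbits. Since $\Bbbk$ is algebraically closed, they are $\Bbbk$-points.

It follows that $f=\lambda f_0$, with $f_0$ defined over $\Bbbk$ and $\lambda\in\C\setminus\{0\}$. For a point $\alpha$ in \eqref{Mu} we have $|\lambda|=1/|f_0(\alpha)|\in\Bbbk$. At infinity, $R(z)\sim\kappa z^{-m}$ for some $m\ge1$ and some non-zero $\kappa\in\Bbbk$. Therefore
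$$
\gamma(R)^m=\kappa\lambda^m\,(f_0^m/R)(p),
$$
and so $\gamma(R)/\lambda\in\Bbbk$. Taking the modulus gives $\gamma(R)\in\Bbbk$, and then $\lambda\in\Bbbk$. Thus $f$ is defined over $\Bbbk$. In particular $f(\alpha)$ and $(df/dR)(\alpha)$ lie in $\Bbbk$, which proves the statement about $\mu_j(R)$.

The map $R_1=A(P(R))$ has the same critical values as $f|_X$, and these lie in $\Bbbk$. By Theorem \ref{Descent}, $R_1=R_2\circ g$ with $R_2\in\Bbbk(z)$ and $g$ a M\"obius transformation. The point $g(\infty)$ is a zero of $R_2$, so it lies in $\Bbbk\cup\{\infty\}$. After composing with a M\"obius transformation defined over $\Bbbk$, we may assume that $g(\infty)=\infty$ and that the poles of $R_2$ have sum zero. Then $g(z)=\beta z$, and $\gamma(R)=R_1'(\infty)=R_2'(\infty)/\beta$ shows that $\beta\in\Bbbk$. Hence $R_1\in\Bbbk(z)$.
\end{proof}

A standard argument turns this pointwise statement into a global one.

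\begin{lemma}\label{Nash}
Let $U\subset\RR^N$ be open, connected and semialgebraic over $\QQ$. Let $u:U\to\RR$ be real-analytic, and suppose that $u(x)$ is algebraic over $\QQ(x_1,\dots,x_N)$ for every $x\in U$. Then $u$ is semialgebraic over $\QQ$.
\end{lemma}

\begin{proof}
The closed sets $\{x:F(x,u(x))=0\}$, with $F$ a non-zero integer polynomial, form a countable cover of $U$. By Baire's theorem one of them has interior, and so it is all of $U$. We may take $F(x,y)$ irreducible, and it has positive degree in $y$. Let $\Delta(x)\not\equiv0$ be the product of its leading coefficient and its discriminant in $y$. The set $U\setminus\{\Delta=0\}$ has finitely many components, each semialgebraic over $\QQ$. On each of them, $u(x)$ is the $i$-th real root of $F(x,\cdot)$ for a fixed $i$. So the graph of $u$ over $U\setminus\{\Delta=0\}$ is semialgebraic over $\QQ$. Its closure in $U\times\RR$ is the graph of $u$.
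\end{proof}

\section{The trivialization}

We recall the coordinates on $\cP(m)$ given by Schur's algorithm \cite[Chapter 1]{SIM}. The formula
$$
\frac{1+B(z)}{1-B(z)}=\int\frac{\beta+z}{\beta-z}\,d\mu(\beta)
$$
puts $\cP(m)$ in bijection with the Blaschke products $B$ of degree $m$ with $B(0)=0$. The atoms of $\mu$ are the simple roots $\beta$ of $B=1$, with masses $1/|B'(\beta)|$. Set
$$
B_0=B/z,\qquad\kappa_i=B_i(0),\qquad B_{i+1}=\frac{B_i-\kappa_i}{z(1-\bar\kappa_iB_i)}.
$$
Then $\mathcal S(\mu):=(\bar\kappa_{m-1},\kappa_0,\dots,\kappa_{m-2})$ is a bijection from $\cP(m)$ to $\T\times\D^{m-1}$. The formulas show that it is real-analytic in both directions, and that it is rational over $\QQ$ in the atoms, their conjugates and the masses. For $m=1$ we have $\mathcal S(\delta_\beta)=\beta$.

\begin{theorem}\label{Main}
For every $\bd$ there is a real-analytic diffeomorphism
$$
H:\cR(\bd)\to\cM(n)\times\T^n\times\D^{d-n}
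$$
which has first component $P$ and is compatible with relabelling. On $\cR(n)$ it is the homeomorphism of \cite{FY}, and $H(A(Y))=(Y,(1,\dots,1))$. Moreover, the set $\cA(n)$, the map
$$
(A\times\mathrm{id})\circ H:\cR(\bd)\to\cA(n)\times\T^n\times\D^{d-n}
$$
and the function $\gamma:\cR(\bd)\to\RR$ are real-analytic and semialgebraic over $\QQ$.
\end{theorem}

\begin{proof}
Define
$$
H(R):=\big(P(R),\mathcal S(\mu_1(R)),\dots,\mathcal S(\mu_n(R))\big),
$$
with the circle factors listed first. This is clearly compatible with relabelling. On $\cR(n)$ it reads $H(R)=(P(R),(f(\alpha_1),\dots,f(\alpha_n)))$, where $\alpha_j\in\partial\Omega_j$ and $R(\alpha_j)=1$. This is the map of \cite{FY}, and it sends $A(Y)$ to $(Y,(1,\dots,1))$.

We have $f_Y=\varphi_{A(Y)}$. By Theorems \ref{Koebe} and \ref{Section},
$$
\chi_j(Y,\omega):=f_Y(c_j+r_j\omega)
$$
is real-analytic on $\cM(n)\times\T$. For fixed $Y$ it is a diffeomorphism of $\T$. Let $\Theta$ be the self-map of $\cM(n)\times\prod\cP(d_j)$ that keeps $Y$, moves each atom $\omega$ of the $j$-th measure to $\chi_j(Y,\omega)$, multiplies its mass by $|\partial_\omega\chi_j(Y,\omega)|$, and then rescales the total mass to $1$. The inverse of $\Theta$ is obtained in the same way from the inverses of the $\chi_j(Y,\cdot)$. So $\Theta$ is a real-analytic diffeomorphism. By the chain rule,
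$$
\Theta(J(R))=(P(R),\mu_1(R),\dots,\mu_n(R)).
$$
Theorem \ref{First} now shows that $H$ is a real-analytic diffeomorphism. In particular, $\cR(\bd)$ is connected and $\cA(n)$ is a closed real-analytic submanifold of $\cR(n)$.

The capacity $\gamma(R)$ is the sum of the residues of $A(P(R))$, so it is real-analytic. By Lemma \ref{Field}, Lemma \ref{Nash} applies to $\gamma$ and to each real coordinate of $(A\times\mathrm{id})\circ H$. Finally, $\cA(n)$ is the image of $A\circ P$, so it is semialgebraic over $\QQ$ by the Tarski--Seidenberg theorem.
\end{proof}

\begin{corollary}
The map $P$ is a real-analytic submersion. Each of its fibers is a semialgebraic submanifold, real-analytically diffeomorphic to $\T^n\times\D^{d-n}$.
\end{corollary}

\begin{proof}
The fibers of $P$ are those of the semialgebraic map $A\circ P$.
\end{proof}

\begin{remark}
The symmetric group $\Sigma_n$ acts diagonally on $\cM(n)\times\T^n$, and freely on the first factor. So $\cR(n)/\Sigma_n$ is a bundle over $\cM(n)/\Sigma_n$ with fiber $\T^n$. For $n\ge2$ it is not the product of the two quotients, contrary to a remark in \cite[Section 8]{FY}.
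\end{remark}

\section{The corrected positivity criterion}

Let $R(z)=\sum a_j/(z-b_j)$ belong to $\cR(n)$, and choose $s\in\C^n$ with $s_j^2=a_j$. The normalization $\sum b_j=0$ plays no role in this section. Let $z_j(t)=b_j+a_jt+\cdots$ be the solution of $R(z_j(t))=1/t$. It is univalent near $\overline\D$ and maps $\D$ onto $\Omega_j$. Define a matrix $V(t)$ by
$$
V_{jk}(t):=\frac{t\sqrt{z_j'(t)}\;s_k}{z_j(t)-b_k},\qquad\text{where }\sqrt{z_j'(0)}=s_j.
$$
It is holomorphic near $\overline\D$, and $V(0)=I$. Its rows are eigenvectors of $\operatorname{diag}(b)+tss^T$, with eigenvalues $z_j(t)$. The identity
$$
\sum_k\frac{a_k}{(z-b_k)(z'-b_k)}=-\frac{R(z)-R(z')}{z-z'},
$$
evaluated at $z=z_i(t)$ and $z'=z_j(t)$, shows that $VV^T=I$.

Let $W_m$ be the $m$-th Fourier coefficient of $V^*V$ on $\T$, and let $T=(W_{q-p})_{p,q\ge0}$. This block Toeplitz operator is bounded, positive and invertible. We define $Q$ to be the inverse of the upper left $n\times n$ block of $T^{-1}$. By the Schur complement formula,
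\begin{equation}\label{Schur}
Q=W_0-\mathbf W\,T^{-1}\mathbf W^*,\qquad\mathbf W=(W_1,W_2,\dots).
\end{equation}
The matrix $Q$ is positive definite and depends real-analytically on $(s,b)$. Changing the signs of some $s_j$ conjugates $Q$ by the corresponding diagonal matrix, so the choice of square roots is immaterial.

Give $\T$ its normalized length measure, and let $\cH\subset L^2(\T,\C^n)$ be the space of series $g=\sum_{q\ge0}g_qt^{-q}$. Since $\|Vg\|^2=\sum g_p^*W_{q-p}g_q$, we have
\begin{equation}\label{Min}
x^*Qx=\min\{\|Vg\|^2:g\in\cH,\ g_0=x\}.
\end{equation}
In particular, $Q$ is the decreasing limit of the matrices obtained from the finite sections of $T$.

The first lemma rewrites Garabedian's problem \eqref{Dual}, which also underlies the numerical method of Younsi and Ransford \cite{YR}.

\begin{lemma}\label{Capacity}
We have $\gamma(R)=s^*Qs$.
\end{lemma}

\begin{proof}
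For $h$ holomorphic near $\overline{X_R}$, define $y^h$ on $\T$ by $y^h_j(t)=\sqrt{z_j'(t)}\,h(z_j(t))$. Then $\|y^h\|^2=\frac1{2\pi}\int_{\partial X_R}|h|^2|dz|$. The coefficient of $t^m$ in the $k$-th entry of $V^Ty^h$ is
$$
\frac1{2\pi i}\int_{\partial X_R}\frac{s_k\,h(z)R(z)^m}{z-b_k}\,dz.
$$
This is $0$ for $m\ge1$ and $s_kh(\infty)$ for $m=0$. Taking $h=L$, we get $y^L=Vg$ with $g\in\cH$ and $g_0=s$. By \eqref{Dual} and \eqref{Min}, $s^*Qs\le\gamma(R)$.

Conversely, let $g=s+\sum_{q\ge1}g_qt^{-q}$ be a finite sum, and put
$$
h(z)=1+\sum_{q\ge1}R(z)^{q-1}\sum_k\frac{(g_q)_k\,s_k}{z-b_k}.
$$
Since $(Vs)_j=\sqrt{z_j'}$, we have $y^h=Vg$. As $h(\infty)=1$, \eqref{Dual} gives $\gamma(R)\le\|Vg\|^2$. By density, $\gamma(R)\le s^*Qs$.
\end{proof}

The second lemma uses the wandering subspace argument familiar from the factorization of loops \cite[Chapter 8]{PS}.

\begin{lemma}\label{Orthogonal}
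We have $\overline Q=Q^{-1}$. If $n\le2$, then $Q=I$.
\end{lemma}

\begin{proof}
Consider the bilinear form $[y,y']=\int_\T y^Ty'$. The annihilator of $t^{-1}\cH$ for this form is $\cH$, and multiplication by $V$ preserves the form. So if $\cK=V\cH$, then the annihilator of $t^{-1}\cK$ is $\cK$. In other words, the orthogonal complement of $t^{-1}\cK$ is $\overline\cK$, the space of complex conjugates of elements of $\cK$. Hence
$$
\cN:=\cK\ominus t^{-1}\cK=\cK\cap\overline\cK
$$
is stable under conjugation, and it has an orthonormal basis of real-valued functions.

The map $\pi(Vg)=g_0$ is an isomorphism from $\cN$ to $\C^n$. For $y,y'\in\cN$ we have $[y,y']=\pi(y)^T\pi(y')$, and $\|y\|^2=\pi(y)^*Q\pi(y)$ by \eqref{Min}. Let $U$ be the matrix whose columns are the images under $\pi$ of a real orthonormal basis. Then $U^TU=I$ and $U^*QU=I$. Thus $Q=\overline UU^T$ and $Q\overline Q=I$.

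If $n\le2$, then $V$ and $\overline V$ take values in the abelian group $SO(n,\C)$, so $V\overline V$ is a real orthogonal matrix at each point of $\T$. The columns of $\overline V$ lie in $\cH$ and $\overline V$ has constant term $I$. Therefore the columns of $V\overline V$ form a real orthonormal basis of $\cN$ with $U=I$.
\end{proof}

\begin{theorem}\label{Criterion}
Let $R\in\cR(n)$ and $w:=Q^{1/2}s$. Then
$$
\sum_{j=1}^n w_j^2=\sum_{j=1}^n a_j\qquad\text{and}\qquad\sum_{j=1}^n|w_j|^2=\gamma(R).
$$
The map $R$ belongs to $\cA(n)$ if and only if $w\in\RR^n$, that is, $Qs=\bar s$. The $n$ functions $\Im w_j$ are real-analytic and have independent differentials along $\cA(n)$. If $n\le2$, then $Q=I$ and $\gamma(R)=\sum|a_j|$.
\end{theorem}

\begin{proof}
By Lemma \ref{Orthogonal} and uniqueness of positive square roots,
$$
(Q^{1/2})^T=\overline{Q^{1/2}}=Q^{-1/2}.
$$
Hence $w^Tw=s^Ts=\sum a_j$, and $w=\bar w$ if and only if $Qs=\bar s$. By Lemma \ref{Capacity}, $w^*w=\gamma(R)$. Subtracting, we get
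$$
\gamma(R)-\Re\sum_ja_j=2\sum_j(\Im w_j)^2.
$$
The left side vanishes exactly on $\cA(n)$. At a point of $\cA(n)$, its Hessian along the fiber of $P$ is positive definite by Theorem \ref{Section}, since $\gamma$ is constant on the fiber. This Hessian equals $4\sum(d\Im w_j)^2$ and the fiber has dimension $n$, so the differentials are independent. The last statement follows from Lemma \ref{Orthogonal}.
\end{proof}

\begin{remark}
If the poles are real and the residues are positive, then $Q$ is real, so $Q=I$ by Lemma \ref{Orthogonal} and $R\in\cA(n)$. This recovers a theorem of \cite{FBY}.

The same data give a formula for the trivialization. The minimizer in \eqref{Min} for $x=s$ is $g=T^{-1}(Qs,0,0,\dots)$, and $y=Vg$ equals $y^L$. The positivity in Theorem \ref{AG} reads $t\,f(z_j(t))\,y_j(t)^2>0$ on $\T$. Hence the $j$-th circle coordinate of $H(R)$ is $\overline{y_j(1)}/y_j(1)$.
\end{remark}

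We now solve the equations of Theorem \ref{Criterion} for small residues.

\begin{lemma}\label{Small}
Fix distinct points $b_1,\dots,b_n$ and positive numbers $\rho_1,\dots,\rho_n$. For every small $\eps>0$, there is exactly one rational Ahlfors function with poles $b_j$ and residues of the form $a_j=\eps\rho_je^{i\theta_j}$. The arguments are given by convergent power series in $\eps^2$, which begin with
$$
\theta_j=-2\eps^2\,\Im\sum_{k\ne j}\sum_{l\ne k}\frac{\rho_k\rho_l}{(b_j-b_k)\overline{(b_k-b_l)}}+O(\eps^4).
$$
\end{lemma}

\begin{proof}
For $\theta\in[-\pi,\pi]^n$, put $s_j=\sqrt{\rho_j}\,e^{i\theta_j/2}$. Let $V(t)=I+Ct+\cdots$ be the germ at $t=0$ defined by $(s,b)$. Then $C$ is skew-symmetric, with $C_{jk}=s_js_k/(b_j-b_k)$ for $j\ne k$.

For small $\eps$, uniformly in $\theta$, the map $\eps\sum s_j^2/(z-b_j)$ has its critical values in $\D$, and its matrix is $V(\eps t)$. The corresponding $Q$ is real-analytic in $(\eps,\theta)$ near $\eps=0$. It is even in $\eps$, as the substitution $t\mapsto-t$ in \eqref{Min} shows. We have
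$$
W_0=I+\eps^2C^*C+O(\eps^4),\quad\mathbf W=(\eps C,0,\dots)+O(\eps^2),\quad T=I+O(\eps).
$$
So \eqref{Schur} and evenness give $Q=I+\eps^2(C^*C-CC^*)+O(\eps^4)$.

By Theorem \ref{Criterion}, we must solve $\Im(Q^{1/2}s)=0$. At $\eps=0$ this says that $\sin(\theta_j/2)=0$ for all $j$. The only solution is $\theta=0$, and it is non-degenerate. By compactness and the implicit function theorem, there is a unique solution for small $\eps$, and it is analytic in $\eps^2$. Since $C^*=-\overline C$, we have $C^*C-CC^*=2i\Im(C\overline C)$. Therefore
$$
\tfrac12\sqrt{\rho_j}\,\theta_j=-\eps^2\,\Im(C\overline Cs)_j+O(\eps^4),
$$
where $C$ and $s$ are evaluated at $\theta=0$. This is the stated formula.
\end{proof}

\begin{example}
For $b=(0,1+i,1-i)$ and $\rho=(1,1,1)$, the lemma gives
$$
\theta=(0,-\eps^2/2,\eps^2/2)+O(\eps^4).
$$
So the Ahlfors function with these poles and $|a_j|=\eps$ has non-real residues when $\eps$ is small. By uniqueness,
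$$
R(z)=\frac\eps z+\frac\eps{z-1-i}+\frac\eps{z-1+i}
$$
is not an Ahlfors function, although it has positive residues and satisfies $R(\bar z)=\overline{R(z)}$. This answers the question in \cite[Section 3]{FBY}.
\end{example}

\begin{theorem}\label{Generic}
For $n\ge3$, the maps in $\cA(n)$ with at least one real residue form a closed semialgebraic subset of dimension less than $\dim\cA(n)=3n-2$.
\end{theorem}

\begin{proof}
Add $n-3$ poles to the example, with $\rho_4,\dots,\rho_n$ so small that the coefficient of $\eps^2$ in $\theta_2$ remains non-zero. After translating and relabelling, Lemma \ref{Small} shows that no function $\Im a_j$ vanishes identically on $\cA(n)$. By Theorem \ref{Main}, $\cA(n)$ is a connected real-analytic manifold and a semialgebraic set. The zero set of each $\Im a_j$ in $\cA(n)$ is therefore closed, semialgebraic and without interior, so it has smaller dimension.
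\end{proof}

\end{document}
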